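# A short proof of the adaptable-depth base theorem for $\mathcal{EL}^\bot$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guimarães, Ozaki, Persia and Sertkaya showed that the $\mathcal{EL}^\bot$ concept inclusions valid in a finite interpretation have an explicit finite base whose role depths adapt to the local structure of the interpretation. We prove their theorem, for the same base and the same depth function, from two elementary lemmas. The proof uses no simulations, unravellings, fixpoint semantics or formal concept analysis, and it relies on no earlier result. It also shows that one of the two families of axioms in the base is redundant.

## 1. Previous results and what is new

Baader and Distel [1, 3] proved that every finite interpretation has a finite $\mathcal{EL}^\bot$ base, by passing through a logic with greatest fixpoints. Borchmann, Distel and Kriegel [2] gave a direct construction that is complete up to a prescribed role depth. Guimarães, Ozaki, Persia and Sertkaya [4] gave a direct construction that is complete at all depths and chooses a role depth separately for each set of objects. This is the main theorem of [4], and it is the theorem proved here.

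Two later works treat other bases. Kriegel [7] revised and simplified the approach through formal concept analysis. Hosemann, Jung, Lutz and Rudolph [6, Section 3] gave the simplest proof known to us that *some* finite base exists. They choose a concept for each definable set, relate these concepts by five axiom schemes, and compute them using an elimination procedure for simulations. Their result does not give the adaptable depths of [4].

What is new here is the proof, which has two independent parts.

- **Completeness (Lemma 1).** A single axiom scheme gives a base as soon as it is true in the interpretation, whatever concepts are used to represent sets. The proof is one induction, in which only one case uses an axiom.
- **Depth (Lemma 2).** The proof in [4] extends a simulation of a finite unravelling to all deeper unravellings. We look instead at the least depth of a concept separating a tuple from an element. This number drops by exactly one along suitable edges, and both cases of the depth function follow by counting.

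Section 6 compares the proofs in detail.

**Credit for ideas.** Representing each definable set by a concept is common to the works above. Lemma 1, like the construction in [6], is a form of the fact that a finite algebra is presented by its operation tables. Building a separating formula from separators for successors goes back to Hennessy and Milner [5]; see [8] for separators of least depth. Counting pairs of vertices along two walks is also the source of the bound in [4].

## 2. The theorem

Fix finite sets $N_C$ and $N_R$ of concept and role names. *Concepts* are given by
$$C ::= \top \mid \bot \mid A \mid C\sqcap C \mid \exists r.C \qquad (A\in N_C,\ r\in N_R),$$
with the usual semantics. The *depth* of a concept is its nesting depth of existential restrictions. The empty conjunction is $\top$, and $C\equiv D$ abbreviates the two inclusions $C\sqsubseteq D$ and $D\sqsubseteq C$.

Fix an interpretation $\mathcal I$ with finite domain $\Delta$. A *base* is a finite set $\mathcal T$ of inclusions such that, for all concepts $C$ and $D$,
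$$\mathcal T\models C\sqsubseteq D \iff C^{\mathcal I}\subseteq D^{\mathcal I}.$$
In [4] this is required only for concepts whose names have nonempty extensions. We do not need that restriction. The remaining definitions in this section are those of [4].

**The depth function.** Let $G$ be the graph on $\Delta$ with an edge $x\to_r y$ for each $(x,y)\in r^{\mathcal I}$. Its power $G^n$ has vertex set $\Delta^n$, with an edge $p\to_r q$ when there is an $r$-edge in every coordinate.

For a vertex $v$ of a finite graph $H$, let $\mathrm{mvf}(H,v)$ be the largest number of distinct vertices on a walk starting at $v$. Call $x\in\Delta$ *bounded* if the walks in $G$ starting at $x$ have bounded length. For nonempty $X=\{x_1,\dots,x_n\}\subseteq\Delta$, put
$$\mu(X)=\mathrm{mvf}\big(G^n,(x_1,\dots,x_n)\big),\qquad \nu=\max_{y\in\Delta}\mathrm{mvf}(G,y),$$
$$d(X)=\begin{cases}\mu(X)-1&\text{if some element of $X$ is bounded,}\\ \mu(X)\cdot\nu&\text{otherwise.}\end{cases}$$

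**Most specific concepts.** For nonempty $X$, let $\mathrm{mmsc}(X)$ be a concept of depth at most $d(X)$ that holds throughout $X$ and logically implies every other such concept. One exists: up to equivalence there are finitely many concepts of depth at most $d(X)$, and we may conjoin those that hold throughout $X$. Put $\mathrm{mmsc}(\emptyset)=\bot$.

**The axioms.** For any map $m$ from subsets of $\Delta$ to concepts, define the finite sets
$$M_m=\{\bot\}\cup N_C\cup\{\exists r.m(X) : r\in N_R,\ \emptyset\ne X\subseteq\Delta\},$$
$$\Lambda_m=\{\text{the conjunction of }U : U\subseteq M_m\},$$
$$\mathcal E_m=\{L\equiv m(L^{\mathcal I}) : L\in\Lambda_m\}.$$

**Theorem.** *For $m=\mathrm{mmsc}$, the set*
$$\mathcal B(\mathcal I)=\mathcal E_m\cup\{K\sqsubseteq L : K,L\in\Lambda_m,\ K^{\mathcal I}\subseteq L^{\mathcal I}\}$$
*is a finite base for $\mathcal I$. Moreover, $\mathcal E_m$ alone is a base.*

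The first assertion is the main theorem of [4].

## 3. Completeness

**Lemma 1.** *Let $m$ be any map from subsets of $\Delta$ to concepts such that $m(\emptyset)=\bot$ and*
$$m(C^{\mathcal I})^{\mathcal I}=C^{\mathcal I}\quad\text{for every concept }C. \tag{1}$$
*Then $\mathcal E_m$ is a base.*

*Proof.* By (1), $\mathcal I$ satisfies $\mathcal E_m$, and hence all its consequences. Write $C\approx D$ for $\mathcal E_m\models C\equiv D$.

We show by induction that every concept $C$ satisfies $C\approx L$ for some $L\in\Lambda_m$. The set $\Lambda_m$ contains $\top$, $\bot$ and the concept names, and it is closed under $\sqcap$ up to logical equivalence. For the remaining case, if $C\approx L\in\Lambda_m$, then
$$\exists r.C\approx\exists r.L\approx\exists r.m(L^{\mathcal I}).$$
The last concept lies in $\Lambda_m$ if $L^{\mathcal I}\neq\emptyset$, and is equivalent to $\bot$ otherwise.

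Since $C\approx L$ implies $C^{\mathcal I}=L^{\mathcal I}$, we get $C\approx m(C^{\mathcal I})$ for every $C$. So if $C^{\mathcal I}\subseteq D^{\mathcal I}$, then
$$C\approx m(C^{\mathcal I})=m\big((C\sqcap D)^{\mathcal I}\big)\approx C\sqcap D,$$
which gives $\mathcal E_m\models C\sqsubseteq D$. ∎

## 4. Depth

For a tuple $p\in\Delta^n$, write $p\models C$ if all coordinates of $p$ lie in $C^{\mathcal I}$. Choosing a witness in each coordinate shows that
$$p\models\exists r.D\iff q\models D\text{ for some edge }p\to_r q. \tag{2}$$
A concept $C$ *separates* $p$ from $y\in\Delta$ if $p\models C$ and $y\notin C^{\mathcal I}$. When such a concept exists, let $\rho(p,y)$ be the least depth of one.

**Lemma 2.** *Let $p$ enumerate a nonempty set $X\subseteq\Delta$. If some concept separates $p$ from $y$, then $\rho(p,y)\le d(X)$.*

*Proof.* Let $k=\rho(p,y)$. As $d(X)\ge0$, we may assume $k\ge1$. We construct walks
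$$p=p_k\to\dots\to p_1\to p_0\quad\text{and}\quad y=y_k\to\dots\to y_1$$
such that $\rho(p_i,y_i)=i$ for $1\le i\le k$.

Suppose that $\rho(p_i,y_i)=i\ge1$, and take a separator of depth $i$. One of its top-level conjuncts already separates. By minimality this conjunct has depth $i$, so it has the form $\exists r.D$ with $D$ of depth $i-1$. By (2), choose an edge $p_i\to_r p_{i-1}$ with $p_{i-1}\models D$. If $i=1$, the construction is finished.

Otherwise, note that $D$ separates $p_{i-1}$ from every $r$-successor $z$ of $y_i$. For each such $z$, choose a separator $D_z$ of least depth $\rho(p_{i-1},z)\le i-1$, and let $D'$ be the conjunction of the $D_z$. Then $\exists r.D'$ separates $p_i$ from $y_i$, so $D'$ has depth at least $i-1\ge1$. Hence some $z$ has $\rho(p_{i-1},z)=i-1$. Take this $z$ as $y_{i-1}$.

Now count. The $k$ pairs $(p_i,y_i)$ are distinct, because their $\rho$-values differ. The first walk visits at most $\mu(X)$ vertices and the second at most $\nu$. Therefore $k\le\mu(X)\cdot\nu$.

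If some $x\in X$ is bounded, then $p_k,\dots,p_0$ are themselves distinct: a repetition would give, in the coordinate of $x$, a cycle reachable from $x$. In that case $k+1\le\mu(X)$. ∎

## 5. Proof of the theorem

We check (1) for $m=\mathrm{mmsc}$. Let $X=C^{\mathcal I}$. The case $X=\emptyset$ is clear, so suppose $X\ne\emptyset$ and let $p$ enumerate $X$. By definition, $X\subseteq m(X)^{\mathcal I}$.

If $y\notin X$, then $C$ separates $p$ from $y$. By Lemma 2, so does some concept of depth at most $d(X)$. That concept is implied by $m(X)$, so $y\notin m(X)^{\mathcal I}$.

Thus (1) holds, and $\mathcal E_m$ is a base by Lemma 1. Adding finitely many inclusions that are true in $\mathcal I$ leaves it a base, so $\mathcal B(\mathcal I)$ is one too. ∎

## 6. Comparison with earlier proofs

Nothing in this section is needed for the theorem.

### The proof in [4]

The table lists the ingredients of the proof in the long version of [4] and what takes their place here.

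| In [4] | Here |
|---|---|
| Most specific concepts as products of unravellings, and the simulation characterisation of concept membership, both from [2] | The defining property of $\mathrm{mmsc}$, and (2) |
| Reduction to functional simulations, then a recursive map that extends a simulation to all depths | The construction of the two walks in Lemma 2 |
| Separate results on products with a bounded coordinate | The last paragraph of the proof of Lemma 2 |
| Three further properties of most specific concepts from [2], and lower approximations from [3] | Not needed |
| An induction proving $C\approx\mathrm{mmsc}(C^{\mathcal I})$, with substantial cases for both $\sqcap$ and $\exists$ | An induction proving only that $C\approx L$ for some $L\in\Lambda_m$, whose one nontrivial case is a single line |

The intermediate stabilisation result of [4] is also recovered. Lemma 2 applies to every nonempty $X$, definable or not. So the argument of Section 5 gives $\mathrm{mmsc}(X)^{\mathcal I}\subseteq C^{\mathcal I}$ for every concept $C$, of any depth, that holds throughout $X$.

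### The proof in [6]

For the weaker statement that some finite base exists, Lemma 1 is the entire proof. Call a set *definable* if it is the extension of a concept. Let $m$ pick a defining concept for each definable set, with $m(\emptyset)=\bot$, and put $m(X)=\top$ for all other sets.

The five schemes of [6] treat concept names in each direction, existential restrictions in each direction, and conjunctions. Here there is one scheme, and the induction needs no axiom for names or conjunctions.

As written, $\mathcal E_m$ has doubly exponentially many axioms, whereas the base of [6] has exponentially many. The simplification does not lose this bound, however. The effective result of [6] for $\mathcal{EL}^\bot$ also follows, with no simulations or products.

**Corollary** (cf. [6, Theorem 1]). *A base can be computed in single exponential time if repeated subconcepts are shared.*

*Proof.* Start a list with $\bot$ and $\top$. While possible, append a concept that has a new extension and is a concept name, a conjunction of two listed concepts, or $\exists r.C$ with $C$ listed. The list ends with at most $2^{|\Delta|}$ entries. By structural induction, every definable set $X$ is then the extension of a listed concept, which we take as $m(X)$. Put $m(X)=\top$ for all other $X$. By Lemma 1, $\mathcal E_m$ is a base.

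For definable $X$, let $L_X$ be the conjunction of all members of $M_m$ that hold throughout $X$. By the proof of Lemma 1, some member of $\Lambda_m$ has extension $X$, so $L_X^{\mathcal I}=X$. Keep only the axioms of $\mathcal E_m$ whose left side is $\top$, $L_X$ or $L_X\sqcap E$, with $X$ definable and $E\in M_m$.

These axioms entail the others, by induction on the number of conjuncts. Indeed, if they entail $L\equiv m(X)$ with $X=L^{\mathcal I}$, then they entail $L\equiv L_X$, and hence
$$L\sqcap E\equiv L_X\sqcap E\equiv m\big((L\sqcap E)^{\mathcal I}\big).$$
With sharing, each list entry takes one new node. So the list and the retained axioms are computed in time polynomial in $2^{|\Delta|}$ and $|N_C|+|N_R|$. ∎
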